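\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\approx}{\asymp}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\As}{\mathcal{A}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\Fs}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dm}{\mathbf{d}}
\newcommand{\dB}{\dot{B}}
\newcommand{\dF}{\dot{F}}
\newcommand{\dX}{\dot{X}}

\begin{document}
\title{Homogeneous algebras via generalized polynomials}
\author{Claude}
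\date{Autonomous unpublished manuscript}
\keywords{Besov spaces; Triebel--Lizorkin spaces; algebra properties; generalized polynomials; Grushin operators}
\subjclass[2020]{Primary 46E36, 58J35; Secondary 46E35, 35H20}

\begin{abstract}
Let $\Ls$ be a self-adjoint operator on a doubling metric measure space, whose heat kernel satisfies two-sided Gaussian bounds. We characterize when its homogeneous Besov and Triebel--Lizorkin spaces obey the fractional Leibniz rule for every positive regularity. Call polynomial a distribution annihilated by a power of $\Ls$. If polynomials separate points, the rule holds if and only if the product of two polynomials is a polynomial. In general, one has to add a local condition on the balls which polynomials fail to resolve. We assume no differentiable structure and no bound on space derivatives of the heat kernel. In particular, we determine which operators of Grushin type satisfy the rule.
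\end{abstract}
\maketitle

\section{Introduction}
The bounded elements of a homogeneous Besov or Triebel--Lizorkin space $\dX^{p,q}_\alpha$ on a Euclidean space form an algebra because of the Leibniz rule
\begin{equation}\label{Leib}
\|fg\|_{\dX^{p,q}_\alpha}\lesssim \|f\|_{\dX^{p,q}_\alpha}\|g\|_\infty+\|f\|_\infty\|g\|_{\dX^{p,q}_\alpha}.
\end{equation}
For spaces defined by a more general operator $\Ls$, small regularities $\alpha$ are accessible under mild assumptions~\cite{CRT,GS,BCF,BF}, while counterexamples are known on fractals~\cite{CR} and for the Dirichlet Laplacian~\cite{Iw}. Bruno~\cite[Theorem 5.9]{Br} obtained~\eqref{Leib} for all $\alpha>0$. To a general framework of two-sided Gaussian bounds he added that $\Ls$ is a sum of squares of smooth vector fields on a manifold, and that all derivatives of its heat kernel satisfy Gaussian estimates for all times. Bui~\cite{Bui} extended the result to weights and to indices below $1$, without lower bounds, under a hypothesis (A3) on the action of $\Ls^k$ on products of kernels, which is typically verified through derivative estimates again. For recent work on inhomogeneous spaces, see~\cite{BGG,Cal}.

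The aim of this paper is to replace these hypotheses by a necessary and sufficient condition. It involves the generalized polynomials $\Ps$, which appear in~\cite{Br} as the distributions to be factored out. We prove in Theorem~\ref{main} that, \emph{if $\Ps$ separates points, the conclusion of Bruno's theorem holds if and only if $\Ps$ is closed under multiplication}. Without any assumption of separation, the conclusion holds if and only if $\Ps$ is an algebra and a local estimate is valid on those balls which contain two unseparated points at a distance comparable to the radius. An example shows that this local estimate cannot be omitted. We also show that the validity of~\eqref{Leib} for arbitrarily large $\alpha$ does not depend on $p$ and $q$, that it implies Bui's hypothesis, and that the restriction $1/p_2+1/p_3\le 1$ in~\cite{Br} is not needed.

To apply the criterion one need not know $\Ps$. It suffices to exhibit an $\Ls$-invariant algebra of polynomials which separates points, and this algebra is then the whole of $\Ps$. The examples of~\cite{Br} are thus recovered by inspection, together with their Liouville theorems. We also cover operators which are not sums of squares. For instance, in a natural class of operators $-\Delta_x-V(x)\partial_y^2$, the Leibniz rule holds for all regularities exactly when $V$ is a polynomial. When the criterion fails, we do not determine the largest admissible $\alpha$.

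The difficulty lies in passing from a qualitative hypothesis to estimates which are uniform in location and scale, with no dilations and no finite set of generators. Our starting point is that $\e^{-t\Ls}(P^2)$ is a polynomial in $t$. We deduce a uniform H\"ormander condition by counting dimensions, and a uniform Stone--Weierstrass theorem by means of Thom's lemma. Several tools are classical: the dimension bound is in the spirit of Colding and Minicozzi~\cite{CM}, the commutator argument is Chow's (see~\cite{NSW}), and the final iteration is Campanato's~\cite{Cam}. Algebras of polynomials preserved by a diffusion operator have been studied, with other aims, in~\cite{BOZ,MR}.

\smallskip

Section~\ref{sec:dist} collects preliminaries, and Section~\ref{sec:BF} reduces the Leibniz rule to an estimate on balls. In Section~\ref{sec:alg} we study algebras of polynomials, and in Section~\ref{sec:appr} their approximation properties. The main theorem is proved in Section~\ref{sec:main}, and Section~\ref{sec:ex} contains the examples.

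\subsection{Setting of the paper}\label{setting}
Let $(M,d,\mu)$ be a complete connected metric space with an infinite Radon measure such that, for some $\dm>0$,
\[
\inf_{x\in M}\mu(B(x,1))>0,\qquad \mu(B(x,\lambda r))\lesssim \lambda^{\dm}\mu(B(x,r))\quad(\lambda\ge1).
\]
Let $\Ls$ be a non-negative self-adjoint operator on $L^2(\mu)$. We assume that $T_t=\e^{-t\Ls}$ satisfies $T_t1=1$ and has a kernel $H_t$ such that
\begin{equation}\label{Gauss}
\frac{\e^{-b_0d(x,y)^2/t}}{\mu(B(x,\sqrt t))}\lesssim H_t(x,y)\lesssim\frac{\e^{-b_1d(x,y)^2/t}}{\mu(B(x,\sqrt t))}.
\end{equation}
The upper bound, with other constants, is also assumed for $t^k|\partial_t^kH_t(x,y)|$, and, for some $a\in(0,1]$, for $(\sqrt t/d(y,y'))^a|H_t(x,y)-H_t(x,y')|$ when $0<d(y,y')\le\sqrt t$. This is the framework of~\cite[Section 1.1]{Br}, up to passing to the completion. Closed bounded sets are compact. Given $k\in\N$ and $0<c_1<c_2$, there is $c>0$ such that
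\begin{equation}\label{Harnack}
t^k|\partial_s^kH_s(y,\cdot)|\lesssim H_{ct}(x,\cdot)\qquad\text{if } c_1t\le s\le c_2t,\quad d(x,y)^2\le c_2t.
\end{equation}
Moreover, for some $c>0$,
\begin{equation}\label{tail}
\int_{d(x,y)\ge\sigma\sqrt t}H_t(x,y)\,d\mu(y)\lesssim\e^{-c\sigma^2},\qquad\sigma>0.
\end{equation}

\subsection{Notation}
Functions are real-valued. A ball $B$ comes with a centre and a radius, $\lambda B$ is its concentric dilate, and $\|f\|_B=\sup_B|f|$. We fix $x_0\in M$ and put $d(x)=d(x,x_0)$. A function is slowly growing if it is bounded by $C(1+d(\cdot))^k$ for some $C,k$. The symbols $\lesssim$, $\approx$, $C$ and $c$ have their usual meaning. Constants never depend on the ball under consideration.

\section{Distributions, polynomials and local multipliers}\label{sec:dist}
As in~\cite{KP,Br}, let $\Ss$ be the space of those $\phi\in\bigcap_kD(\Ls^k)$ such that $(1+d(\cdot))^j\Ls^k\phi$ is bounded for all $j,k$, and let $\Ss'$ be its dual. By~\eqref{Gauss}, $\Ls$ does not enlarge supports in $\Ss$. We denote by $\Cs$ the space of those $f\in\Ss'$ such that every $\Ls^kf$, $k\geq0$, is continuous and slowly growing. For a ball $B$ of radius $r$, we set
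\[
|f|_{B,l}=\max_{0\le k\le l}r^{2k}\|\Ls^kf\|_B .
\]
A \emph{polynomial} is an element $P\in\Ss'$ such that $\Ls^kP=0$ for some $k$. By~\cite[Lemma 2.3]{Br}, the space $\Ps$ of polynomials is contained in $\Cs$, and
\begin{equation}\label{TtP}
T_tP=\sum_{j\geq 0}\frac{(-t)^j}{j!}\Ls^jP,\qquad P\in\Ps.
\end{equation}
Let $\Ps^k$ consist of the polynomials bounded by a multiple of $(1+d(\cdot))^k$. If $P\in\Ps^k$, then $|T_tP(x)|\le C_P(1+d(x)+\sqrt t)^k$. Hence~\eqref{TtP} shows that $\Ps^k$ is $\Ls$-invariant, and is annihilated by $\Ls^j$ for $j>k/2$.

For an even Schwartz function $\Theta$, write $\Theta_r=\Theta(r\sqrt\Ls)$. We use the following facts from~\cite[Sections 2, 3, 5]{KP} and~\cite[Sections 2, 3]{GKKP}. The operator $\Theta_r$ acts on $\Ss$ and $\Ss'$. Its kernel satisfies $K_r(x,\cdot)\in\Ss$ and, when $d(x,x')\le r$,
\begin{equation}\label{kernel}
|K_r(x,y)|\lesssim\frac1{\mu(B(x,r))},\qquad |K_r(x,y)-K_r(x',y)|\lesssim\frac{(d(x,x')/r)^a}{\mu(B(x,r))}.
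\end{equation}
One may insert in these bounds any negative power of $1+d(x,y)/r$, and the constants are controlled by finitely many Schwartz seminorms of $\Theta$. Finally, by finite propagation speed, there is $\kappa>0$ such that $K_r(x,y)=0$ for $d(x,y)>r/2$ whenever $\widehat\Theta$ is supported in $[-\kappa,\kappa]$. We denote by $\Es$ the class of such $\Theta$. It is stable under multiplication by $\lambda^2$ and, when $\Theta(0)=0$, under division by $\lambda^2$.

\begin{lemma}\label{mult}
The following hold.
\begin{itemize}
\item[(1)] If $\Theta\in\Es$, then $\Theta_r1=\Theta(0)$, and $\Theta_r$ preserves every $\Ls$-invariant subspace of $\Ps$.
\item[(2)] There are $\Theta\in\Es$ and $\theta\in(0,1)$ such that $K_r(x,y)\gtrsim\mu(B(x,r))^{-1}$ whenever $d(x,y)\le\theta r$.
\end{itemize}
\end{lemma}
\begin{proof}
Given $l\ge1$, write $\Theta(\lambda)=\pi(\lambda^2)\e^{-\lambda^2}+\lambda^{2l}\varphi(\lambda)$, with $\pi$ an ordinary polynomial and $\varphi$ even and Schwartz. If $\Ls^lP=0$, then $\Theta_rP=\pi(r^2\Ls)T_{r^2}P$, and (1) follows from~\eqref{TtP}. For (2), take an even $\varphi$ with compactly supported Fourier transform, close to $\e^{-\lambda^2}$ in the Schwartz topology. By~\eqref{Gauss} and~\eqref{kernel}, the kernel of $\varphi_r$ is $\gtrsim\mu(B(x,r))^{-1}$ for $d(x,y)\le r$. Then put $\Theta=\varphi(\theta\,\cdot)$ with $\theta$ small.
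\end{proof}

Given $N\ge1$, multiplication by a suitable even polynomial produces $\Psi\in\Es$ with $\Psi(\lambda)=1+O(\lambda^{2N})$ at $0$. Then $\Theta(\lambda)=\lambda^{-2N}(\Psi(\lambda/2)-\Psi(\lambda))$ lies in $\Es$. For continuous slowly growing $f$ we have the telescoping identity
\begin{equation}\label{dec}
f=\Psi_rf+\sum_{j\ge0}r_j^{2N}\Ls^N\Theta_{r_j}f,\qquad r_j=2^{-j}r,
\end{equation}
locally uniformly and in $\Ss'$. In particular,
\begin{equation}\label{Jackson}
|f-\Psi_rf|(x)\lesssim r^{2N}\|\Ls^Nf\|_{B(x,r)},\qquad f\in\Cs.
\end{equation}

\begin{lemma}\label{loc}
Let $f\in\Cs$, $l\ge1$, and let $B$ be a ball of radius $r$. There is $\tilde f$, equal to $f$ on $B$, such that for $0\le k<l$ the function $\Ls^k\tilde f$ is continuous, supported in $3B$, and $r^{2k}\|\Ls^k\tilde f\|_\infty\lesssim|f|_{2B,l}$.
\end{lemma}
\begin{proof}
With $N=l$ in~\eqref{dec}, take $\tilde f=\Psi_r(\mathbf 1_{2B}f)+\sum_{j}r_j^{2l}\Theta_{r_j}(\mathbf 1_{2B}\Ls^lf)$. The image under $\Ls^k$ of the $j$th term is $\lesssim r_j^{2l-2k}r^{-2l}|f|_{2B,l}$.
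\end{proof}

\section{$\dB$- and $\dF$-spaces and regular balls}\label{sec:BF}
Given $\alpha>0$, let $m=[\alpha/2]+1$ and
\[
W_t=\frac{(t\Ls)^mT_t}{(m-1)!},\qquad U_t=\sum_{k=0}^{m-1}\frac{(t\Ls)^kT_t}{k!}.
\]
Then $-t\partial_tU_t=W_t$, and by~\cite[Proposition 3.4]{Br}
\begin{equation}\label{Calderon}
f=U_\tau f+\int_0^\tau W_tf\,\frac{dt}t\qquad\text{in }\Ss'.
\end{equation}
We put
\[
\|f\|_{\dB^{p,q}_\alpha}=\big\|t^{-\alpha/2}\|W_tf\|_p\big\|_{L^q(dt/t)},\qquad
\|f\|_{\dF^{p,q}_\alpha}=\big\|\|t^{-\alpha/2}W_tf\|_{L^q(dt/t)}\big\|_p .
\]
The symbol $\dX^{p,q}_\alpha$ stands for $\dB^{p,q}_\alpha$ with $p\in[1,\infty]$, or for $\dF^{p,q}_\alpha$ with $p\in(1,\infty)$; always $q\in[1,\infty]$. These quantities control the norms of the class $[f]\in\Ss'/\Ps$ used in~\cite{Br}. They are equivalent to them when $f$ lies in some $L^r$, with $r>1$ in the $\dF$ case~\cite[Lemma 5.4]{Br}. For such $f$, by~\cite[Theorem 4.1]{Br},
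\begin{equation}\label{emb}
\|f\|_{\dB^{p,\infty}_\alpha}\lesssim\|f\|_{\dX^{p,q}_\alpha}\lesssim\|f\|_{\dB^{p,1}_\alpha}.
\end{equation}
We also recall that $(F_j)_{j\in\Z}\mapsto(T_{c2^j}F_j)_{j\in\Z}$ is bounded on $L^p(\ell^q)$ for $1<p<\infty$ and $1\le q\le\infty$~\cite[Proposition 2.7]{Br}.

The next notion is a local version of hypothesis (A3) of~\cite{Bui}.

\begin{definition}\label{regular}
A family of balls is \emph{regular} if for every $k\in\N$ there are $l\in\N$ and $C>0$ such that
\[
\Big|\int_Mfg\,\Ls^k\phi\,d\mu\Big|\le Cr^{-2k}|f|_{2B,l}\,|g|_{2B,l}\,\|\phi\|_1
\]
for every ball $B=B(x,r)$ of the family, all $f,g\in\Cs$ and all $\phi\in\Ss$ supported in $B$.
\end{definition}

\begin{proposition}\label{nec}
Suppose that there are arbitrarily large $\alpha$ such that, for some space $\dX^{p,q}_\alpha$, the estimate~\eqref{Leib} holds on $L^\infty\cap\dX^{p,q}_\alpha$. Then the family of all balls is regular.
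\end{proposition}
\begin{proof}
Given $k$, choose such an $\alpha>2k+\dm$, and let $l=m+1$. Let $B$ have radius $r$, assume $|f|_{2B,l},|g|_{2B,l}\le1$, and take $\tilde f,\tilde g$ from Lemma~\ref{loc}. Then $\|W_t\tilde f\|_p\lesssim\min(1,(t/r^2)^m)\mu(B)^{1/p}$, and likewise for $\tilde g$. By~\eqref{Leib} and~\eqref{emb}, $h=\tilde f\tilde g$ satisfies $\|W_th\|_p\lesssim(\sqrt t/r)^\alpha\mu(B)^{1/p}$. Hence, for $x\in B$ and $t\le r^2$,
\[
|\Ls^kW_th(x)|\lesssim t^{-k}\mu(B(x,\sqrt t))^{-1/p}\|W_{t/2}h\|_p\lesssim t^{-k}(\sqrt t/r)^{\alpha-\dm}.
\]
Also $\|\Ls^kU_{r^2}h\|_\infty\lesssim r^{-2k}$. As $h=fg$ on $B$, the claim follows from~\eqref{Calderon} with $\tau=r^2$.
\end{proof}

In the converse direction we use heat paraproducts, as in~\cite{BCF,Br}.

\begin{proposition}\label{suff}
Suppose that the family of all balls is regular.
\begin{itemize}
\item[(1)] $\Cs$ and $\Ps$ are algebras, and for every $k$ there is $l$ such that
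\begin{equation}\label{pointwise}
r^{2k}|\Ls^k(fg)(x)|\lesssim|f|_{B(x,2r),l}\,|g|_{B(x,2r),l},\qquad f,g\in\Cs.
\end{equation}
\item[(2)] Let $\alpha>0$ and $q,p,p_1,\dots,p_4\in[1,\infty]$, with $\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}$. In the $\dF$ case, let also $p,p_1,p_4\in(1,\infty)$ and $p_2,p_3>1$. Then
\begin{equation}\label{fullLeib}
\|fg\|_{\dX^{p,q}_\alpha}\lesssim\|f\|_{\dX^{p_1,q}_\alpha}\|g\|_{p_2}+\|f\|_{p_3}\|g\|_{\dX^{p_4,q}_\alpha}
\end{equation}
for all $f\in L^{p_3}\cap\dX^{p_1,q}_\alpha$ and $g\in L^{p_2}\cap\dX^{p_4,q}_\alpha$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Theta\in\Es$ and $s\le r$. Testing with $\phi=K_s(x,\cdot)$, we see that $r^{2k}|\Ls^k\Theta_s(fg)(x)|$ is controlled by the right-hand side of~\eqref{pointwise}. Apply $\Ls^k$ to the decomposition~\eqref{dec} of $fg$ with $N=1$, and use this bound for $k$ and $k+1$. The series converges locally uniformly, and we get $fg\in\Cs$ and~\eqref{pointwise}. If $P,Q\in\Ps^j$ and $x$ is fixed, then $|P|_{B(x,2r),l}|Q|_{B(x,2r),l}=O(r^{4j})$ as $r\to\infty$, whatever $l$ is. Thus $\Ls^k(PQ)=0$ for $k>2j$, and (1) is proved.

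We turn to (2). By the noncollapsing condition, $U_tf$ and $W_tf$ lie in $\Cs\cap L^\infty$, and $\|T_t|f|\|_\infty$ is bounded for $t\ge1$; the same holds for $g$. By~\eqref{Calderon} and~\eqref{emb}, $f-U_\epsilon f$ lies in $L^{p_1}$ and tends to $0$ there as $\epsilon\to0$. In particular $fg\in L^p+L^{p_2}$. Moreover $U_\epsilon g\to g$ in $L^{p_2}$, in the weak-$*$ sense if $p_2=\infty$. Hence $U_\epsilon f\,U_\epsilon g\to fg$ when tested against $L^1\cap L^\infty$. On the other hand, $\|\Ls^m(U_\tau f\,U_\tau g)\|_\infty\to0$ as $\tau\to\infty$, by~\eqref{pointwise} and~\eqref{Harnack}. Therefore, pointwise,
\[
W_u(fg)=\int_0^\infty W_uh_t\,\frac{dt}t,\qquad h_t=W_tf\,U_tg+U_tf\,W_tg .
\]
Let $F_j=\int_{2^{j-2}}^{2^{j-1}}|W_sf|\,ds/s$, and define $G_j$ in the same way from $g$. Since $W_tf=(t/s)^mT_{t-s}W_sf$, the estimates~\eqref{pointwise} and~\eqref{Harnack} give, for $t\in[2^j,2^{j+1}]$,
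\[
|h_t|+t^m|\Ls^mh_t|\lesssim w_j:=T_{c2^j}F_j\cdot T_{c2^j}|g|+T_{c2^j}|f|\cdot T_{c2^j}G_j .
\]
So $|W_uh_t|\lesssim\min(1,(u/t)^m)T_{c2^i}w_j$ for $u\in[2^i,2^{i+1}]$. With $\eta=\min(\frac\alpha2,m-\frac\alpha2)>0$, we obtain
\[
u^{-\alpha/2}|W_u(fg)|\lesssim T_{c2^i}\sum_{j\in\Z}2^{-\eta|i-j|}\,2^{-j\alpha/2}w_j .
\]
The vector-valued bound recalled above and Young's inequality give $\|fg\|_{\dF^{p,q}_\alpha}\lesssim\|2^{-j\alpha/2}w_j\|_{L^p(\ell^q)}$. We conclude by H\"older's inequality, the maximal theorem on $L^{p_2}$ and $L^{p_3}$, and
\[
\|2^{-j\alpha/2}T_{c2^j}F_j\|_{L^{p_1}(\ell^q)}\lesssim\|2^{-j\alpha/2}F_j\|_{L^{p_1}(\ell^q)}\lesssim\|f\|_{\dF^{p_1,q}_\alpha},
\]
with the analogous bound for $g$. For $\dB$-norms one takes the $\ell^q(L^p)$ norm instead, and only uses that $T_t$ is a contraction on Lebesgue spaces.
\end{proof}

\section{Algebras of polynomials}\label{sec:alg}
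An \emph{invariant algebra} is a subspace $\As$ of $\Ps$ which contains the constants and is stable under $\Ls$ and under products. We fix one in this section and the next, and put $\As^k=\As\cap\Ps^k$. We write $y\sim y'$ if $P(y)=P(y')$ for all $P\in\As$.

\subsection{Growth and dimension}
We shall use two classical inequalities for an ordinary polynomial of degree at most $k$, bounded by $1$ on an interval of length $1$. Its derivative is bounded there by $2k^2$ (Markov), and at distance $\rho$ from the interval it is bounded by $(2+4\rho)^k$ (Chebyshev).

Let $P\in\As^k$, $k\geq1$. Since $P^2\in\Ps^{2k}$, the function $\pi_y(t)=T_t(P^2)(y)$ is a polynomial in $t$ of degree at most $k$. Put $N_{x,r}(P)^2=\max_{[0,r^2]}\pi_x$. If $R=r+d(x,y)$, Chebyshev's inequality and~\eqref{Harnack} give
\[
P(y)^2=\pi_y(0)\le6^k\max_{[R^2,2R^2]}\pi_y\le C\,6^k\pi_x(cR^2).
\]
By Chebyshev's inequality again, with $C$ independent of $k$,
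\begin{equation}\label{growth}
|P(y)|\le C^k(1+d(x,y)/r)^kN_{x,r}(P).
\end{equation}

\begin{lemma}\label{Remez}
Let $P,Q\in\As^k$ and $B=B(x,r)$. With constants depending on $k$,
\begin{itemize}
\item[(1)] $\|P\|_B\approx N_{x,r}(P)$, and $|P(y)|\lesssim(1+d(x,y)/r)^k\|P\|_B$ for all $y\in M$;
\item[(2)] $r^2\|\Ls P\|_B\lesssim\|P\|_B$, and $|P(y)-P(y')|\lesssim r^{-1}d(y,y')\|P\|_B$ for $y,y'\in2B$;
\item[(3)] $B$ contains a ball of radius $cr$ on which $P$ has constant sign and $|P|\ge c\|P\|_B$. Moreover $\|PQ\|_B\approx\|P\|_B\|Q\|_B$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $s=\sigma r$ and $t\le s^2$. By~\eqref{growth},
\[
\pi_x(t)\le\|P\|_B^2+C^{2k}N_{x,s}(P)^2\int_{M\setminus B}(1+d(x,y)/s)^{2k}H_t(x,y)\,d\mu(y).
\]
By~\eqref{tail}, the last term is at most $N_{x,s}(P)^2/2$ if $\sigma=\sigma(k)$ is small. Thus $N_{x,r}(P)\lesssim N_{x,s}(P)\lesssim\|P\|_B$, and (1) follows from~\eqref{growth}.

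The first part of (2) is Markov's inequality for $t\mapsto T_tP(y)$ on $[0,r^2]$. For the second, let $P_0=P-P(y)$ and $\rho=d(y,y')$. The polynomial $t\mapsto T_t(P_0^2)(y)$ vanishes at $0$, so Markov's inequality gives
\[
|P_0(y')|\lesssim N_{y,\rho}(P_0)\lesssim(\rho/r)N_{y,4r}(P_0)\lesssim(\rho/r)\|P\|_B.
\]
By (1), $|P|\gtrsim\|P\|_B$ at some point of $\frac12B$, and (2) provides the ball $B'$ of (3). Finally $\|Q\|_{B'}\gtrsim\|Q\|_B$ by (1).
\end{proof}

In particular $\As$ is an integral domain, and the zero set of a nonzero element is nowhere dense.

\begin{lemma}\label{dim}
There is $C>0$ such that $\dim\As^k\le Ck^{3\dm}$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Here constants do not depend on $k$. The operators $T_t$, $t\le1$, are uniformly bounded for the norm $\|P\|_*=\sup|P|\e^{-d(\cdot)}$, and $N_{x_0,1}(P)\lesssim\|P\|_*$. Let $P\in\As^k$ with $\|P\|_*=1$. By~\eqref{growth}, $|P|\e^{-d(\cdot)}\le1/2$ outside a ball $B(x_0,Ck^2)$. By Markov's inequality, $\|P-T_tP\|_*\lesssim k^2t$ for $t\le1$. The H\"older estimate of $H_t$ then gives
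\[
|P(y)-P(y')|\,\e^{-d(y)}\lesssim k^2t+(d(y,y')/\sqrt t)^a,\qquad d(y,y')^2\le t\le1 .
\]
Choosing $t$ to be a small multiple of $k^{-2}$, we see that the left-hand side is at most $1/2$ when $d(y,y')\le c/k$. Hence $P$ cannot vanish on a maximal $c/k$-separated subset of $B(x_0,Ck^2)$. Such a set has $O(k^{3\dm})$ points.
\end{proof}

\subsection{The carr\'e du champ}
For $P,Q\in\As$, put $2\Gamma(P,Q)=P\Ls Q+Q\Ls P-\Ls(PQ)$. By~\eqref{TtP}, locally uniformly in $x$,
\begin{equation}\label{Gamma}
\Gamma(P,Q)(x)=\lim_{t\to0}\frac1{2t}\int_M(P(y)-P(x))(Q(y)-Q(x))H_t(x,y)\,d\mu(y).
\end{equation}
By Lemma~\ref{Remez}, a similar integral with $j$ increments is $O(t^{j/2})$. Taking $j=3$, we see that $\Gamma(P,\cdot)$ is a derivation of $\As$. The following lemma bounds the divergence of a polynomial vector field by its length.

\begin{lemma}\label{div}
Given finitely many $f_j,g_j\in\As^k$, put
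\[
D=\sum_j\big(f_j\Ls g_j-\Gamma(f_j,g_j)\big),\qquad S=\sum_{i,j}f_if_j\Gamma(g_i,g_j).
\]
Then $r^2\|D\|_B^2\le C_k\|S\|_B$ for every ball $B$ of radius $r$.
\end{lemma}
\begin{proof}
Let $B(z,cr)\subseteq B$ be given by Lemma~\ref{Remez}~(3) for $D$, and $\chi=(1-2d(z,\cdot)/(cr))_+$. Write $\Ls g_j=\lim t^{-1}(g_j-T_tg_j)$. By the symmetry of $H_t$ and~\eqref{Gamma},
\[
\int\chi D\,d\mu=\lim_{t\to0}\frac1{2t}\iint(\chi(y)-\chi(x))\sum_jf_j(x)(g_j(y)-g_j(x))H_t(x,y)\,d\mu(y)\,d\mu(x).
\]
Points $x\notin B$ are at distance at least $cr/2$ from the support of $\chi$, and do not contribute to the limit. For $x\in B$ we use the Cauchy--Schwarz inequality in $y$ and~\eqref{Gamma}. We get $\mu(B)\|D\|_B\lesssim|\int\chi D\,d\mu|\lesssim r^{-1}\mu(B)\|S\|_B^{1/2}$.
\end{proof}

\subsection{A uniform H\"ormander condition}
We now compare the dimension of $\As^k$ with a number of Taylor coefficients, as in Siegel's classical argument.

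\begin{proposition}\label{Horm}
There are $n,k_1,\ell\in\N$ and $c>0$ such that
\begin{equation}\label{Hilbert}
\dim\As^k\le\binom{n+k}n,\qquad k\in\N,
\end{equation}
and the following holds for every ball $B$ of radius $r$. There are $\phi_1,\dots,\phi_n\in\As^{k_1}$ with $\|\phi_j\|_B\le1$, and iterated commutators $Z_1,\dots,Z_n$ of length at most $\ell$ of derivations $r^2\Gamma(g,\cdot)$, with $g\in\As^{k_1}$ and $\|g\|_B\le1$, such that $\|\det(Z_i\phi_j)\|_B\ge c$.
\end{proposition}
\begin{proof}
Take any sequence of balls $B_s$ of radii $r_s$, $s\in\N$, and a free ultrafilter $\omega$ on $\N$. Let $A^k$ be the space of sequences $(P_s)$ in $\As^k$ with $\sup_s\|P_s\|_{B_s}<\infty$, modulo those with $\lim_\omega\|P_s\|_{B_s}=0$. Using Auerbach bases, one sees that $\dim A^k=\dim\As^k$. By Lemma~\ref{Remez}, $A=\bigcup_kA^k$ is an integral domain, on which $(r_s^2\Ls)$ and $(r_s^2\Gamma)$ induce operations, denoted by $L$ and $\Gamma$. A \emph{point} $z$ is a sequence $z_s\in B_s$. It defines a character $P(z)=\lim_\omega P_s(z_s)$, and a nonzero element of $A$ is nonzero at some point. Moreover:
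\begin{itemize}
\item[(i)] if $P\in A^k$ and $L^j(P^2)(z)=0$ for $0\le j\le k$ at some point $z$, then $P=0$;
\item[(ii)] if $\sum_jf_j\Gamma(g_j,\cdot)=0$ on $A$, then $\sum_jf_jLg_j=\sum_j\Gamma(f_j,g_j)$.
\end{itemize}
Indeed, (i) follows from~\eqref{TtP} and Lemma~\ref{Remez}~(1), and (ii) from Lemma~\ref{div}.

Let $\mathfrak g$ be the real Lie algebra generated by the derivations $\Gamma(g,\cdot)$, $g\in A$. Suppose that $Z_1,\dots,Z_n\in\mathfrak g$ and $\phi_1,\dots,\phi_n\in A$ satisfy $\Delta=\det(Z_i\phi_j)\ne0$. Applying the $Z_i$ to a relation of minimal degree, we see that the $\phi_j$ are algebraically independent. Hence $\dim A^k\gtrsim k^n$. By Lemma~\ref{dim}, we may take $n$ maximal, with $\Delta=1$ if $n=0$. By multilinearity, we may take the $Z_i$ to be iterated commutators of generators.

In $R=A[\Delta^{-1}]$, let $Y_1,\dots,Y_n$ be the $R$-linear combinations of the $Z_i$ such that $Y_i\phi_j=\delta_{ij}$. As all determinants of order $n+1$ vanish,
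\begin{equation}\label{span}
Z=\sum_j(Z\phi_j)Y_j,\qquad Z\in\mathfrak g .
\end{equation}
This identity extends to the $R$-span of $\mathfrak g$, which is closed under commutators. Since $[Y_i,Y_j]$ annihilates $\phi_1,\dots,\phi_n$, the $Y_j$ commute. By~\eqref{span} for $Z=\Gamma(g,\cdot)$ and the symmetry of $\Gamma$, every $P\in A$ satisfies $\Delta\,\Gamma(P,\cdot)=\sum_j(\Delta Y_jP)\Gamma(\phi_j,\cdot)$, where $\Delta Y_jP\in A$. Thus (ii) gives
\[
\Delta\,LP=\Gamma(\Delta,P)+\sum_j\big((\Delta Y_jP)L\phi_j-\Gamma(\phi_j,\Delta Y_jP)\big).
\]
By~\eqref{span}, $L$ is therefore a differential operator of order at most $2$ in the $Y_j$, with coefficients in $R$. Choose a point $z$ with $\Delta(z)\ne0$, so that evaluation at $z$ extends to $R$. If $P\in A^k$ and $Y^\beta P(z)=0$ for all multi-indices with $|\beta|\le k$, then $Y^\beta(P^2)(z)=0$ for $|\beta|\le2k$, and $P=0$ by (i). This proves~\eqref{Hilbert}.

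We have found that $\dim\As^k\approx k^n$, so $n$ does not depend on the sequence $(B_s)$. Taking representatives and normalizing them, we see that the last assertion of the statement holds for infinitely many $B_s$, with $k_1,\ell,c$ independent of $s$. If that assertion were false, we could have chosen $B_s$ so that it fails with $k_1=\ell=1/c=s$, a contradiction.
\end{proof}

Although $\As$ is not assumed to be finitely generated, finitely many of its elements determine a generic point up to equivalence.

\begin{lemma}\label{generic}
There are $k_0\geq k_1$ and a dense set $G\subseteq M$ such that $y\sim y'$ whenever $y\in G$, $y'\in M$ and $P(y)=P(y')$ for all $P\in\As^{k_0}$.
\end{lemma}
\begin{proof}
Take $\Phi=(\phi_1,\dots,\phi_n)$ from Proposition~\ref{Horm} for one ball. Its components are algebraically independent, as above. If $\psi_1,\dots,\psi_e\in\As^k$ are linearly independent over $\R[\Phi]$, then $e\binom{n+j}n\le\dim\As^{k+jk_1}$ for all $j$, so $e\le k_1^n$ by~\eqref{Hilbert}. Fix a maximal such family, and $k_0\geq k_1$ such that it lies in $\As^{k_0}$. Every $P\in\As$ satisfies $a_0(\Phi)P=\sum_ia_i(\Phi)\psi_i$ for some $a_i(\Phi)\in\R[\Phi]$ with $a_0(\Phi)\ne0$. Let $P$ run through a countable basis of $\As$, and let $G$ be the set where none of the corresponding $a_0(\Phi)$ vanishes. It is dense by Baire's theorem.
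\end{proof}

\section{Polynomial approximation}\label{sec:appr}
\subsection{Integral curves} We first integrate the derivations $\Gamma(g,\cdot)$ in $M$. Uniqueness will not be needed.

\begin{lemma}\label{curves}
There is $C_0>0$ with the following property. If $g\in\As^k$ and $\Gamma(g,g)\le1$ on $B(y,2\rho)$, there is a $C_0$-Lipschitz curve $\gamma\colon[0,\rho/C_0]\to M$ such that $\gamma(0)=y$ and $(P\circ\gamma)'=\Gamma(g,P)\circ\gamma$ for all $P\in\As^k$.
\end{lemma}
\begin{proof}
Let $\mathbf P=(P_i)$ be a basis of $\As^k$, and $v=(\Gamma(g,P_i))_i$. Fix $w\in B(y,2\rho)$. If $P\in\As$ and $P(w)=0$, then $-\Ls(P^j)=j(j-1)P^{j-2}\Gamma(P,P)-jP^{j-1}\Ls P$. So the moments $m_j(t)=T_t(P^j)(w)$ satisfy $m_0=1$, $m_1=O(t)$ and, for $j\ge2$, $m_j(0)=0$ and
\[
m_j'(t)=j(j-1)\Gamma(P,P)(w)\,m_{j-2}(t)+O(t^{(j-1)/2}),\qquad t\to0.
\]
Without the error term, this is the recursion of Gaussian moments. By the method of moments, the law of $(\mathbf P-\mathbf P(w))/\sqrt{2t}$ under $H_t(w,\cdot)\mu$ therefore converges, as $t\to0$, to that of a centred Gaussian vector $\Xi$ with covariance $\Sigma=(\Gamma(P_i,P_j)(w))$.

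Writing $g=\xi\cdot\mathbf P$, we have $v(w)=\Sigma\xi$ and $\xi\cdot\Sigma\xi\le1$. By the Cameron--Martin formula and symmetry,
\[
\Pr(|\Xi-\lambda v(w)|<1)\ge\e^{-\lambda^2/2}\Pr(|\Xi|<1),\qquad\lambda>0.
\]
By~\eqref{tail}, the set where $d(w,\cdot)\ge C_0\lambda\sqrt{2t}$ has probability at most $C\e^{-\lambda^2}$, for a structural constant $C_0$. Let $\eta>0$. Take $\lambda$ large, then $t$ small, and put $h=\lambda\sqrt{2t}$. Comparing the two probabilities, we find $w'$ such that
\[
0<h<\eta,\qquad d(w,w')<C_0h,\qquad|\mathbf P(w')-\mathbf P(w)-hv(w)|<\eta h .
\]
The same $w'$ and $h$ work for all points near $w$. By compactness, $h$ can thus be chosen bounded from below for $d(y,w)\le\rho$. Starting from $y$, we make successive such steps, each of duration $h$, until the total time reaches $\rho/C_0$. As in Peano's theorem, when $\eta\to0$ a subsequence of the resulting step functions converges uniformly to a $C_0$-Lipschitz curve with $\mathbf P(\gamma(s))=\mathbf P(y)+\int_0^sv\circ\gamma$.
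\end{proof}

For a ball $B$, we write $\Phi=(\phi_1,\dots,\phi_n)$ and $\Delta=\det(Z_i\phi_j)$ for the objects of Proposition~\ref{Horm}.

\begin{lemma}\label{Chow}
For every $\sigma\in(0,1)$ there is $\eta>0$ with the following property. If $B$ has radius $r$, $B'=B(z,\sigma r)\subseteq B$ and $|\Delta|\ge\sigma$ on $B'$, then $\Phi(B')$ contains every $\xi\in\R^n$ with $|\xi-\Phi(z)|<\eta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Remez}, all the polynomials below have bounded degree, are bounded on $3B$ and are $C/r$-Lipschitz on $2B$, uniformly in $B$. Let $X=r^2\Gamma(g,\cdot)$ be one of the derivations in Proposition~\ref{Horm}. Apply Lemma~\ref{curves} to a small multiple of $\pm rg$, with a large fixed $k$. By Taylor's formula, for $y\in2B$ and small $s\in\R$ we can move to a point $y'$ with $d(y,y')\lesssim|s|r$ and
\[
P(y')=\sum_{j=0}^\ell\frac{s^j}{j!}X^jP(y)+O(|s|^{\ell+1})
\]
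for all such polynomials $P$. A succession of moves is thus described, modulo $s^{\ell+1}$, by the product of the formal series $\e^{sX}$.

If $Z_i$ has length $j$, the corresponding iterated group commutator of these series is $1+s^jZ_i+O(s^{j+1})$, and its inverse is $1-s^jZ_i+O(s^{j+1})$. So, for small $\tau_i\in\R$, we can travel a distance $O(|\tau_i|^{1/\ell}r)$ from $y$ and change $\Phi$ by $\tau_iZ_i\Phi(y)+O(|\tau_i|^{1+1/\ell})$.

Now let $y\in B'$, and suppose that $\tau=|\xi-\Phi(y)|$ is small. As $|\Delta(y)|\ge\sigma$, we have $\xi-\Phi(y)=\sum_i\tau_iZ_i\Phi(y)$ with $|\tau_i|\lesssim\tau$. Making the $n$ displacements in turn, we reach $y'$ with
\[
d(y,y')\le C\tau^{1/\ell}r,\qquad|\xi-\Phi(y')|\le C\tau^{1+1/\ell}\le\tau/2 .
\]
Iterate this from $y=z$. If $\eta$ is small, the points stay in $\frac12B'$ and converge to a preimage of $\xi$.
\end{proof}

\subsection{Uniform separation}
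We shall use this consequence of Thom's lemma~\cite[Proposition 2.5.4]{BCR}: two real roots of a nonzero polynomial in one variable coincide if each of its derivatives has the same sign, possibly zero, at both.

\begin{proposition}\label{peak}
There are $k_2\in\N$ and $C>0$ such that for every ball $B$ there are $z\in B$ and $P\in\As^{k_2}$ with $P\ge0$, $P(z)=0$, $\|P\|_B\le C$, and such that every $y\in G$ with $P(y)<1$ is equivalent to a point of $B$.
\end{proposition}
\begin{proof}
Let $(\psi_i)$ be a basis of $\As^{k_0}$. There are $\binom{n+1+D}{n+1}$ monomials of degree at most $D$ in $(\Phi,\psi_i)$, and they lie in $\As^{Dk_0}$. By~\eqref{Hilbert}, for some $D$ independent of $B$ there are nonzero ordinary polynomials $F_i$ in $n+1$ variables, of degree at most $D$, with $F_i(\Phi,\psi_i)=0$. Let $\mathcal Q$ consist of those among the $(\partial_{n+1}^jF_i)(\Phi,\psi_i)$ which are nonzero in $\As$, each divided by its norm $\|\cdot\|_B$. Their number and degree are bounded independently of $B$. Since the $\phi_j$ are algebraically independent, the highest nonzero derivative of each $F_i$ contributes to $\mathcal Q$.

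Let $r$ be the radius of $B$. By repeated use of Lemma~\ref{Remez}~(1) and (3), there is $B'=B(z,\sigma r)\subseteq B$, with $\sigma$ independent of $B$, on which $\Delta$ and all $Q\in\mathcal Q$ have constant sign and modulus at least $\sigma$. Take $\eta\le\sigma$ as in Lemma~\ref{Chow}, and put
\[
P=\eta^{-2}\Big(|\Phi-\Phi(z)|^2+\sum_{Q\in\mathcal Q}(Q-Q(z))^2\Big).
\]
Let $y\in G$ satisfy $P(y)<1$. By Lemma~\ref{Chow}, there is $y'\in B'$ with $\Phi(y')=\Phi(y)$. Every $Q\in\mathcal Q$ has the same nonzero sign at $y$, $z$ and $y'$. So $\psi_i(y)$ and $\psi_i(y')$ are roots of the nonzero polynomial $F_i(\Phi(y),\cdot)$, at which all its derivatives have the same signs. By Thom's lemma they are equal, and $y\sim y'$ by Lemma~\ref{generic}.
\end{proof}

\begin{definition}
For $\delta>0$, let $\Fs_\delta(\As)$ be the family of the balls $B(x,r)$ which contain two points $y\sim y'$ with $d(y,y')\ge\delta r$. It is empty when $\As$ separates points.
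\end{definition}

\begin{proposition}\label{SW}
For every $\epsilon>0$ there are $\delta>0$ and $\nu\in\N$ with the following property. Let $B\notin\Fs_\delta(\As)$ have radius $r$, and let $v$ satisfy $|v|\le1$ and $|v(y)-v(y')|\le(d(y,y')/r)^a$ on $\frac12B$. Then $\|v-P\|_{\frac12B}\le\epsilon$ for some $P\in\As^\nu$.
\end{proposition}
\begin{proof}
Let $\Theta,\theta$ be as in Lemma~\ref{mult}~(2). Put $\rho=\delta r$ and $s=3\rho/\theta$, with $\delta$ so small that $s\le r/2$ and $(2s/r)^a\le\epsilon/2$. Let $(x_j)$ be a maximal $\rho$-separated subset of $\frac12B$; its cardinality is bounded in terms of $\delta$. Let $z_j,P_j$ be given by Proposition~\ref{peak} for $B(x_j,\rho)$, and put $b_j=(1-P_j)_+$. Then $0\le b_j\le1$, and $b_j\ge1/2$ on $B(z_j,c\rho)$ by Lemma~\ref{Remez}~(2). If $y\in G\cap B$ and $b_j(y)>0$, then $y$ is equivalent to a point of $B(x_j,\rho)\subseteq B$, whence $d(y,x_j)\le2\rho$. By density, this bound holds for every $y\in B$ with $b_j(y)>0$.

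Let $\beta_j=\Theta_sb_j$. Its restriction to $\frac12B$ depends only on that of $b_j$ to $B$. For $y\in\frac12B$ we have $|\beta_j(y)|\le C$ and
\[
\beta_j(y)\ge c\quad\text{if }d(y,x_j)\le\rho,\qquad\beta_j(y)=0\quad\text{if }d(y,x_j)>2s.
\]
Indeed, in the first case only points within distance $3\rho=\theta s$ of $y$ contribute, and there the kernel is positive. Hence
\[
\tilde v=\sum_jv(x_j)\frac{\beta_j^2}{\max(c^2,\sum_i\beta_i^2)}
\]
satisfies $\|v-\tilde v\|_{\frac12B}\le\epsilon/2$.

By Lemma~\ref{Remez}~(1), $\|P_j\|_B$ is bounded in terms of $\delta$. By Weierstrass' theorem, $b_j$ can be uniformly approximated on $B$ by elements of $\As^k$, with $k$ depending only on $\delta$ and the precision. By Lemma~\ref{mult}~(1), the same is true of $\beta_j$ on $\frac12B$. The quotients above are fixed continuous functions of the bounded vector $(\beta_j)_j$. A second application of Weierstrass' theorem thus approximates $\tilde v$ within $\epsilon/2$.
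\end{proof}

\section{Besov and Triebel--Lizorkin algebras}\label{sec:main}
We can now state and prove the characterization.

\begin{theorem}\label{main}
In the setting of Subsection~\ref{setting}, the following are equivalent.
\begin{itemize}
\item[(a)] There are arbitrarily large $\alpha$ such that, for some space $\dX^{p,q}_\alpha$, the estimate~\eqref{Leib} holds on $L^\infty\cap\dX^{p,q}_\alpha$.
\item[(b)] The Leibniz rule~\eqref{fullLeib} holds for all $\alpha>0$ and all exponents as in Proposition~\ref{suff}~(2). In particular, every $L^\infty\cap\dX^{p,q}_\alpha$ is an algebra.
\item[(c)] The family of all balls is regular.
\item[(d)] $\Ps$ is an algebra, and $\Fs_\delta(\Ps)$ is regular for every $\delta>0$.
\item[(e)] There is an invariant algebra $\As$ such that $\Fs_\delta(\As)$ is regular for every $\delta>0$.
\end{itemize}
In particular, if $\Ps$ separates the points of $M$, then \emph{(b)} holds if and only if $\Ps$ is closed under multiplication.
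\end{theorem}
\begin{proof}
Propositions~\ref{nec} and~\ref{suff} show that (a), (b) and (c) are equivalent and imply (d), which implies (e). We assume (e) and prove (c).

Fix $k$, and let $N=k+1$ and $\Psi$ be as in~\eqref{Jackson}. Put $E(f,B)=\inf_{P\in\As^\nu}\|f-P\|_B$. We claim that there are $\nu$ and $\delta$ such that
\begin{equation}\label{Camp}
E(f,\tfrac12B)\le2^{-2N-1}E(f,B)+Cr^{2N}\|\Ls^Nf\|_B
\end{equation}
for all $f\in\Cs$ and all $B\notin\Fs_\delta(\As)$ of radius $r$. Indeed, for $P\in\As^\nu$,
\[
f=\Psi_{r/2}P+\Psi_{r/2}(f-P)+(f-\Psi_{r/2}f).
\]
The first term is in $\As^\nu$, and the third is estimated by~\eqref{Jackson}. By~\eqref{kernel}, the second equals $C_1\|f-P\|_B\,v$ on $\frac12B$, with $v$ as in Proposition~\ref{SW} and $C_1$ independent of $\nu$. So~\eqref{Camp} follows by taking $\epsilon=2^{-2N-1}/C_1$ there.

Fix $N'>\max(\nu,N)$. Let $l$ be the integer which Definition~\ref{regular} associates with the order $N'$ and the family $\Fs_\delta(\As)$. Let now $B$ be any ball, of radius $R$, and let $f,g\in\Cs$ satisfy $|f|_{2B,l+N},|g|_{2B,l+N}\le1$. For $x\in B$ put $r_j=2^{-j}R$ and $B_j=B(x,r_j)\subseteq2B$. We shall show that, for every $\Theta\in\Es$,
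\begin{equation}\label{key}
r_J^{2N'}|\Ls^{N'}\Theta_{r_J}(fg)(x)|\lesssim4^{-NJ},\qquad J\ge2.
\end{equation}

Let $j$ be the least integer in $[2,J]$ such that $B_j\in\Fs_\delta(\As)$ or $j=J$. Iterating~\eqref{Camp}, we get $E(f,B_i)\lesssim4^{-Ni}$ for $0\le i\le j$. Choose $P_0\in\As^\nu$ with $\|f-P_0\|_{B_{j-2}}\lesssim4^{-Nj}$, and put $P=\Psi_{r_j}P_0\in\As^\nu$. Then $f-P=(f-\Psi_{r_j}f)+\Psi_{r_j}(f-P_0)$. By~\eqref{Jackson} for $f,\Ls f,\dots,\Ls^lf$ and by~\eqref{kernel},
\[
|f-P|_{2B_j,l}\lesssim4^{-Nj},\qquad|P|_{2B_j,l}\lesssim1 .
\]
Choose $Q$ for $g$ in the same way. As $PQ\in\Ps^{2\nu}$, we have $\Ls^{N'}(PQ)=0$. So in~\eqref{key} we may replace $fg$ by
\[
h=(f-P)g+P(g-Q).
\]
If $j=J$, then~\eqref{key} follows from $\|h\|_{B_J}\lesssim4^{-NJ}$. Otherwise $B_j\in\Fs_\delta(\As)$, and we apply Definition~\ref{regular} on $B_j$ with $\phi=K_{r_J}(x,\cdot)$. The left-hand side of~\eqref{key} is then $\lesssim4^{-N'(J-j)}4^{-Nj}\le4^{-NJ}$. This proves~\eqref{key}.

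Finally, decompose $fg$ by~\eqref{dec}, with $N'$ in place of $N$ and $r=r_2$, and apply $\Ls^k$ to each term. On $B$, the first term is $\lesssim R^{-2k}$. By~\eqref{key} for $\lambda^{2k}\Theta(\lambda)$, the term at scale $r_J$ is $\lesssim r_J^{-2k}4^{-NJ}=R^{-2k}4^{-J}$. Summing, we obtain (c).
\end{proof}

\begin{corollary}\label{sep}
If an invariant algebra $\As$ separates the points of $M$, then the Leibniz rule~\eqref{fullLeib} holds for all $\alpha>0$, and $\Ps=\As$.
\end{corollary}
\begin{proof}
The families $\Fs_\delta(\As)$ are empty, so (e) holds. Let $f\in\Ps^k$ and $N=k+1$. Then $\Ls^Nf=0$, and~\eqref{Camp} gives $E(f,B)\le4^{-Nj}\|f\|_{2^jB}\to0$ as $j\to\infty$. Thus $f$ agrees on each ball with an element of $\As^\nu$, which does not depend on the ball by Lemma~\ref{Remez}~(1).
\end{proof}

The next consequence replaces derivative estimates for large times by the algebraic condition.

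\begin{corollary}
Let $M$ be a manifold, and $\Ls=-\sum_jX_j^2$ on $C_c^\infty(M)$ for smooth vector fields $X_j$. Assume that $H_t$ is jointly smooth, and that $\|X_JT_t\|_{L^\infty\to L^\infty}\lesssim t^{-|J|/2}$ for $t\le1$ and every product $X_J$ of $|J|$ of the fields. Assume also that, for some $R_0$, polynomials separate any two points at distance greater than $R_0$. Then \emph{(b)} holds if and only if $\Ps$ is an algebra.
\end{corollary}
\begin{proof}
It suffices to show that $\Fs_\delta(\Ps)$ is regular. A ball $B$ in this family has radius $r\le R_0/\delta$. Given $k$, use Lemma~\ref{loc} with $l=k+2$ and~\eqref{Calderon} with $m=k+1$ and $\tau=r^2$. We get $r^{|J|}\|X_JU_\epsilon\tilde f\|_\infty\lesssim|f|_{2B,l}$ for $|J|\le2k$ and $\epsilon\le r^2$. Apply the ordinary Leibniz formula to $\Ls^k(U_\epsilon\tilde f\,U_\epsilon\tilde g)$, and let $\epsilon\to0$.
\end{proof}

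\begin{corollary}
Each condition of Theorem~\ref{main} implies hypothesis \emph{(A3)} of~\cite{Bui}. That is, the kernels $K_r,K'_r$ associated with any two even Schwartz functions satisfy, for all $k$ and $N$,
\[
|\Ls^k_x[K_r(x,y)K'_r(x,z)]|\lesssim r^{-2k}\frac{(1+d(x,y)/r)^{-N}(1+d(x,z)/r)^{-N}}{\mu(B(x,r))^2}.
\]
\end{corollary}
\begin{proof}
Apply~\eqref{pointwise} to $K_r(\cdot,y)$ and $K'_r(\cdot,z)$, and use the decaying form of~\eqref{kernel}.
\end{proof}

In the present setting, Bui's hypothesis is therefore necessary. Moreover, his weighted estimates~\cite[Corollary 1.2]{Bui}, which include indices $p,q<1$, hold whenever our criterion is met.

\section{Examples}\label{sec:ex}
In the first two subsections, $1+d(\cdot)$ and $1+|\cdot|$ are each bounded by a power of the other, and the coefficients of $\Ls$ grow polynomially. Euclidean cut-offs then show that $\Ls$ acts in $\Ss'$ by its differential expression on smooth functions with slowly growing derivatives.

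\subsection{Nilpotent Lie groups}
A left-invariant sub-Laplacian on a simply connected nilpotent Lie group satisfies our standing assumptions~\cite{VSCC}. The ordinary polynomials in exponential coordinates form an $\Ls$-invariant algebra which separates points, and each of them is annihilated by a power of $\Ls$. Corollary~\ref{sep} gives at once the algebra properties and the description of $\Ps$ obtained in~\cite{Br}.

\subsection{Grushin operators}
Let $V$ be a continuous function on $\R^N$ such that $V\approx|\pi|^\gamma$, for some nonzero ordinary polynomial $\pi$ and some $\gamma>0$. On $\R^N\times\R$ with Lebesgue measure, let $\Ls$ be the Friedrichs extension of $-\Delta_x-V(x)\partial_y^2$, and let $d$ be the intrinsic distance of its Dirichlet form.

\begin{proposition}
The operator $\Ls$ satisfies the assumptions of Subsection~\ref{setting}. The Leibniz rule holds for all $\alpha>0$ if and only if $V$ is an ordinary polynomial.
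\end{proposition}
\begin{proof}
Let $D$ be the Euclidean ball of centre $x$ and radius $r$, and $v(x,r)=\sup_DV^{1/2}$. By the equivalence of norms on polynomials of bounded degree, $v(x,2r)\lesssim v(x,r)$ and $\inf_xv(x,1)>0$, and $D$ contains a ball $D'$ of radius $cr$ on which $V\gtrsim v(x,r)^2$. It follows that $B((x,y),r)$ is comparable to the box $D\times\{y':|y'-y|<rv(x,r)\}$. Thus $d$ is complete, and the measure is doubling and noncollapsing. On such a box, compare a function $u$ with its average over $D'$ in the first variable, and apply the one-dimensional Poincar\'e inequality to this average. This gives
\[
\inf_{b\in\R}\int|u-b|^2\lesssim r^2\int\big(|\nabla_xu|^2+V|\partial_yu|^2\big),
\]
with both integrals over the box. Doubling and the Poincar\'e inequality imply the required heat kernel estimates~\cite{St}, \cite[Section 2.3]{GSC}.

If $V$ is a polynomial, give weight $1$ to the $x_j$ and weight $1+\deg V$ to $y$. Then $\Ls$ lowers the weighted degree, and Corollary~\ref{sep} applies to $\R[x,y]$.

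Conversely, suppose that $\Ps$ is an algebra. As $\Ls y=0$, we get $V=-\frac12\Ls(y^2)\in\Ps$. The functions $\cos(\xi\cdot x+b)$ are eigenfunctions of $\Ls$ with eigenvalue $|\xi|^2$, so $T_t$ acts on functions of $x$ as $\e^{t\Delta_x}$. By~\eqref{TtP}, $\Delta_x^kV=0$ for some $k$. Being tempered, $V$ is a polynomial.
\end{proof}

For $V=|x|^{2\gamma}$, the rule thus holds for all $\alpha$ exactly when $\gamma$ is an integer; the case $\gamma=1$ is in~\cite{Br}. It fails for large $\alpha$ when $V=1+\e^{-|x|^2}$, although $\Ls$ is then a smooth, uniformly elliptic sum of squares. It holds for all $\alpha$ when $V$ is the Motzkin form $x_1^4x_2^2+x_1^2x_2^4+x_3^6-3x_1^2x_2^2x_3^2$. In this case $\Ls$ is not a sum of squares of smooth vector fields. Otherwise we would have $V=\sum_j(X_jy)^2$, and Taylor expansion at the origin would express $V$ as a sum of squares of cubic forms, which is impossible.

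The same argument applies to $-\partial_x^2-\beta x^{-1}\partial_x-x^{2k}\partial_y^2$ on $[0,\infty)\times\R$, with measure $x^\beta\,dx\,dy$ and Neumann conditions, for all real $\beta\ge0$ and $k\in\N$. Here one works with functions even in $x$, and the invariant algebra is $\R[x^2,y]$.

\subsection{A cylinder}
We finally show that the local condition in (d) cannot be omitted. Let $M=\R\times(\R/2\pi\Z)$ and $d\mu=w(\vartheta)\,ds\,d\vartheta$, where $w=1$ on $(0,\pi)$ and $w=2$ on $(\pi,2\pi)$. The form $\int|\nabla u|^2\,d\mu$ is comparable to the flat one, so $\Ls=-\partial_s^2-w^{-1}\partial_\vartheta w\partial_\vartheta$ satisfies our standing assumptions~\cite{St}.

Expand $P\in\Ps$ in eigenfunctions on the circle. The coefficient corresponding to an eigenvalue $\lambda$ is tempered in $s$ and annihilated by a power of $\lambda-\partial_s^2$, so it vanishes if $\lambda>0$. Hence $\Ps=\R[s]$ is an algebra. However, $u=\sin\vartheta/w(\vartheta)$ is continuous and satisfies $\Ls u=u$, while $\Ls(u^2)=-2\cos(2\vartheta)/w(\vartheta)^2$ is discontinuous. So $\Cs$ is not an algebra, and by Proposition~\ref{suff}~(1) the conditions of Theorem~\ref{main} fail. They hold on the flat cylinder, which has the same polynomials, with the same action of $\Ls$.

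\end{document}
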